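\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{alphdefn}[alphthm]{Definition}
\newtheorem{alphques}[alphthm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\H{\mathcal{H}}
\def\K{\mathfrak{K}}
\def\Nd{\mathcal{N}}
\def\I{\mathscr{I}}
\def\L{\mathbf{L}}
\def\one{\mathbf{1}}
\def\supp{\mathrm{supp}}
\def\girth{\mathrm{girth}}

\begin{document}

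\title{Rigidity for ghost ideals in uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what an ideal in a uniform Roe algebra remembers when it is not geometric. Our main result is that the ideal of ghost operators can be a complete coarse invariant: two lacunary products of expanders of logarithmic girth are coarsely equivalent if and only if their ghost ideals are stably isomorphic. For arbitrary products of expanders of large girth, the same holds for isomorphisms preserving the ideal generated by the Kazhdan projection. We also prove, for all spaces of bounded geometry, that a stable isomorphism between arbitrary ideals preserves their geometric parts. These results settle the two questions on ghostly ideals posed by Jiang and Zhang.
\end{abstract}

\maketitle

\noindent\textit{Mathematics Subject Classification} (2020): 47L20, 46L05, 51F30, 05C48.\\
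\textit{Keywords: Uniform Roe algebras, Ghost operators, Ghostly ideals, Rigidity, Expanders}

\section{Introduction}\label{sec:intro}

Let $X$ be a discrete metric space of bounded geometry. Its \emph{uniform Roe algebra} $C^*_u(X)$ is the norm closure of the operators of finite propagation on $\ell^2(X)$. The rigidity problem, which goes back to \v{S}pakula and Willett \cite{SW13}, asks whether this algebra determines the large-scale geometry of $X$. The answer is positive. Stably isomorphic uniform Roe algebras come from coarsely equivalent spaces \cite{BBFKVW22}, and isomorphic ones come from bijectively coarsely equivalent spaces \cite{Vig26}, even in the non-metrisable setting \cite{Zha26}. See \cite{MV25} for Roe algebras.

The same problem makes sense for ideals. Following Chen and Wang \cite{CW04}, each ideal $I$ in $C^*_u(X)$ defines a possibly non-unital coarse structure
\[
\I(I):=\{\supp_\varepsilon(T) ~|~ T\in I,\ \varepsilon>0\},\quad\text{where}\quad \supp_\varepsilon(T):=\{(x,y) ~|~ |T(x,y)|\geq\varepsilon\}.
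\]
An ideal is \emph{geometric} if it is generated by operators of finite propagation. Jiang and Zhang \cite{JZ23} proved that stably isomorphic geometric ideals give coarsely equivalent coarse spaces, in the sense of \cite{STY02}. When $X$ has Property A, all ideals are geometric. Beyond Property A, one meets the following ones.

\begin{alphdefn}[see \cite{RW14,WZ23}]
An operator $T\in C^*_u(X)$ is a \emph{ghost} if $\supp_\varepsilon(T)$ is finite for every $\varepsilon>0$. The ghosts form the \emph{ghost ideal} $I_G(X)$. More generally, let $\L$ be an \emph{ideal in $X$}, that is, a family of subsets which contains the finite sets and is closed under subsets, finite unions and metric neighbourhoods. The \emph{ghostly ideal} $\tilde I(\L)$ consists of all $T\in C^*_u(X)$ such that the projection of each $\supp_\varepsilon(T)$ to the first coordinate belongs to $\L$. We write $\I(\L):=\I(\tilde I(\L))$.
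\end{alphdefn}

Non-compact ghosts exist exactly when Property A fails \cite{RW14}. They cause the counterexamples to the coarse Baum--Connes conjecture in \cite{HLS02}, and they were long the main obstacle to rigidity. The rigidity problem for ghostly ideals was left open in \cite{JZ23}.

\begin{alphques}[{\cite[Question 7.2]{JZ23}}]\label{ques}
Let $\L_X$ and $\L_Y$ be ideals in spaces $X$ and $Y$.
\begin{enumerate}
\item Does a coarse equivalence between $(X,\I(\L_X))$ and $(Y,\I(\L_Y))$ force $\tilde I(\L_X)$ and $\tilde I(\L_Y)$ to be Morita equivalent?
\item Does a (stable) isomorphism between $\tilde I(\L_X)$ and $\tilde I(\L_Y)$ force $(X,\I(\L_X))$ and $(Y,\I(\L_Y))$ to be coarsely equivalent?
\end{enumerate}
\end{alphques}

Our first result answers Question \ref{ques}(2) affirmatively, and for all ideals. Let $I^\circ$ denote the largest geometric ideal contained in $I$, and let $\K$ denote the compact operators on a separable infinite dimensional Hilbert space.

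\begin{alphthm}\label{thm:all}
Let $X,Y$ be discrete metric spaces of bounded geometry, and let $I\subseteq C^*_u(X)$ and $J\subseteq C^*_u(Y)$ be ideals. Every isomorphism $I\otimes\K\to J\otimes\K$ maps $I^\circ\otimes\K$ onto $J^\circ\otimes\K$. Consequently, if $I$ and $J$ are stably isomorphic, then $(X,\I(I))$ and $(Y,\I(J))$ are coarsely equivalent.
\end{alphthm}

For the ghost ideal itself, Theorem \ref{thm:all} gives no information. Every ghost of finite propagation is compact, so $\I(I_G(X))$ consists of the finite sets, whatever $X$ is. This suggests that ghosts carry no geometry. The main purpose of this paper is to show that they can carry all of it. We work with the following spaces.

\begin{alphdefn}\label{defn:product}
A \emph{product of expanders of large girth} is a coarse disjoint union $X=\bigsqcup_n X_n$ of Cartesian products
\[
X_n=A^1_n\times\cdots\times A^k_n,\qquad k\geq 2,
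\]
where each $(A^j_n)_n$ is an expander whose girth tends to infinity. It is \emph{lacunary} if $\log|X_{n+1}|/\log|X_n|\to\infty$ and there is $c>0$ such that $\girth(A^j_n)\geq c\log|X_n|$ for all $j$ and $n$.
\end{alphdefn}

Explicit lacunary examples are built from Cayley graphs of $SL_2(\mathbb F_p)$; see Example \ref{ex:SL2}. The projection $P_X$ onto the functions which are constant on each $X_n$ is a ghost, called the \emph{Kazhdan projection}. We write $\langle P_X\rangle$ for the ideal that it generates. Here is our main result.

\begin{alphthm}\label{thm:main}
Let $X$ and $Y$ be products of expanders of large girth. Consider the following conditions:
\begin{enumerate}
\item $X$ and $Y$ are coarsely equivalent;
\item some isomorphism $I_G(X)\otimes\K\to I_G(Y)\otimes\K$ maps $\langle P_X\rangle\otimes\K$ onto $\langle P_Y\rangle\otimes\K$;
\item $I_G(X)$ and $I_G(Y)$ are stably isomorphic;
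\item some ideal of $C^*_u(X)$ containing $I_G(X)$ is stably isomorphic to some ideal of $C^*_u(Y)$ containing $I_G(Y)$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $X$ and $Y$ are lacunary, then all four conditions are equivalent.
\end{alphthm}

The proof also recovers the number of factors and the coarse type of each factor (Theorem \ref{thm:ghost}). Every ghostly ideal contains the ghost ideal. So in the lacunary case, each $\tilde I(\L)$ determines the whole space $X$, which is far more than Question \ref{ques}(2) asks for. The answer to Question \ref{ques}(1) is negative (Remark \ref{rem:Q1}).

The rigidity proofs cited above all follow the rank-one projections of points, uniformly over the space. This is not possible here, since the characteristic function of an infinite set is never a ghost. We follow vectors spread over entire slices of the product instead. Averaging over two transverse families of slices produces a random map $X_n\to Y_n$ which is Lipschitz on most edges. A splitting argument shows that this map respects the product structure, which locates the image of at least one slice. Finally, large girth allows us to pass from one slice to all the others with no loss in the constants. This last step turns a statement about most points into a coarse equivalence.

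Several ingredients have precedents. Our uniform estimates adapt the equi-approximability arguments of \cite{SW13,BF21}. Testing an isomorphism against random diagonal unitaries, and then counting coordinates, is an idea from \cite{Zha26}. The expansion of the measure defined by a rank-one projection comes from \cite{LSZ23}. The splitting argument is a finite analogue of the product rigidity theorems of Kapovich--Kleiner--Leeb \cite{KKL98} and Monod--Shalom \cite{MS06}. Averaging projections along the factors of a product of expanders were used in \cite{GQW26} to study the lattice of ideals inside $I_G(X)$. We are not aware of an earlier result which recovers geometry from $I_G(X)$.

The paper is organised as follows. Section \ref{sec:pre} fixes the notation. Section \ref{sec:easy} treats the easy implication $(1)\Rightarrow(2)$ of Theorem \ref{thm:main}, and Section \ref{sec:all} proves Theorem \ref{thm:all}. Section \ref{sec:girth} contains the combinatorial tools, which are used in Section \ref{sec:ghost} to complete the proof of Theorem \ref{thm:main}. Section \ref{sec:disc} discusses the limits of our results and some open questions.

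\section{Preliminaries}\label{sec:pre}

\subsection{Standard notation}
All spaces are discrete metric spaces of bounded geometry, and all ideals of $C^*$-algebras are closed, two-sided and non-zero. We write $B(x,r)$ for closed balls and $\Nd_r(E)$ for closed neighbourhoods. Let $\H=\ell^2(\NN)$, with basis $e_1,e_2,\ldots$. Let $q_r$ be the projection onto the span of $e_1,\ldots,e_r$, and put $\K=\K(\H)$.

We regard $C^*_u(X)\otimes\K$ as acting on $\ell^2(X;\H)$, and we abbreviate $\chi_E\otimes 1$ to $\chi_E$ and $1\otimes q_r$ to $q_r$. A unit vector $\eta\in\ell^2(X;\H)$ defines the probability measure
\[
\mu_\eta(E):=\|\chi_E\eta\|^2 .
\]
The operator $\zeta\mapsto\langle\zeta,\xi\rangle\xi'$ is denoted by $\xi'\xi^*$.

A bounded operator $S$ on $\ell^2(X;\H)$ is \emph{$r$-local} if it has propagation at most $r$ and $S=q_rSq_r$. An operator is \emph{$(\varepsilon,r)$-local} if it is within $\varepsilon$ of an $r$-local one. The operators which are $r$-local for some $r$ form a dense subalgebra of $C^*_u(X)\otimes\K$.

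\subsection{Ideals in uniform Roe algebras}
For an ideal $I$ in $C^*_u(X)$, put $\L(I):=\{L\subseteq X ~|~ \chi_L\in I\}$. We use the following known facts.

\begin{prop}[{\cite[Theorem 3.5]{CW04}, \cite[Theorem 4.4]{WZ23}}]\label{prop:CW}
For $T\in I$ and $\varepsilon>0$, the projection of $\supp_\varepsilon(T)$ to the first coordinate belongs to $\L(I)$. The ideal $I^\circ$ is generated by $\{\chi_L ~|~ L\in\L(I)\}$, and $\I(I^\circ)=\I(I)$.
\end{prop}

\begin{thm}[{\cite[Theorem 6.1]{JZ23}}]\label{thm:JZ}
If geometric ideals $I\subseteq C^*_u(X)$ and $J\subseteq C^*_u(Y)$ are stably isomorphic, then $(X,\I(I))$ and $(Y,\I(J))$ are coarsely equivalent.
\end{thm}

For any ideal $I$, the compact operators on $\ell^2(X;\H)$ form the smallest ideal of $I\otimes\K$. Hence, as in \cite[Lemma 3.1]{SW13}, every isomorphism $I\otimes\K\to J\otimes\K$ is conjugation by a unitary $U:\ell^2(X;\H)\to\ell^2(Y;\H)$.

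\subsection{Products of expanders}
Let $(A_n)$ be finite connected graphs of degree at most $D$ with $|A_n|\to\infty$. The \emph{lazy walk} moves to each neighbour with probability $1/(2D)$ and otherwise stays put. Its transition matrix is symmetric and positive semidefinite. The sequence is an \emph{expander} if the second eigenvalues are at most some $\lambda<1$. In this case, every map $\phi$ from $A_n$ to a Hilbert space satisfies
\begin{equation}\label{eq:poincare}
\EE\|\phi(a)-\phi(a')\|^2\leq(1-\lambda)^{-1}\,\EE\|\phi(a)-\phi(a_1)\|^2,
\end{equation}
where $a,a'$ are independent and uniform, and $a_1$ is one lazy step from $a$. Cartesian products of expanders are expanders. In a coarse disjoint union, each \emph{block} $X_n$ carries its path metric, and $d(X_n,X\setminus X_n)\to\infty$.

\begin{ex}\label{ex:SL2}
Fix a finite basis of a non-abelian free subgroup of $SL_2(\ZZ)$. For large primes $p$, the corresponding Cayley graphs of $SL_2(\mathbb F_p)$ form an expander \cite{BG08} and have girth at least $c\log p$ \cite{Mar82}. Products of such graphs, along primes with $\log p_{n+1}/\log p_n\to\infty$, are lacunary.
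\end{ex}

Let $X$ be as in Definition \ref{defn:product}, and let $\pi_j:X_n\to A_n^j$ be the coordinate maps. For a non-empty $s\subseteq\{1,\ldots,k\}$, a \emph{slice of type $s$} is a subset of some $X_n$ obtained by fixing the coordinates outside $s$. Slices of type $\{j\}$ are called \emph{$j$-lines}. The slices $\pi_j^{-1}(a)$ are called \emph{$j$-leaves}, and $\pi_j^{-1}(B(a,\rho))$ is the \emph{$j$-tube} of radius $\rho$ about $a$. For fixed $r$ and large $n$, the $r$-neighbourhood of this tube in $X$ is the tube of radius $\rho+r$. Two slices of $X_n$ are \emph{adjacent} if they have the same type and are equal or at distance one.

Let $Q_s$ be the projection onto the functions which are constant on the slices of type $s$. The Laplacian along these slices has propagation one and a spectral gap, so $Q_s\in C^*_u(X)$. The sizes of the slices tend to infinity, so $Q_s\in I_G(X)$.

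\begin{defn}
A \emph{$t$-flat vector} on a slice $Z$ is a vector $|Z|^{-1/2}g\otimes e_h$, where $h\leq t$ and $g$ is a function of modulus one on $Z$, extended by zero. \emph{Flat} means $1$-flat. We write $\one_Z$ for the flat vector with $g=1$.
\end{defn}

If the values of $g$ are independent random signs, then every bounded operator $R$ satisfies
\begin{equation}\label{eq:signs}
\EE\,\big\|R\big(|Z|^{-1/2}g\otimes e_h\big)\big\|^2=\frac1{|Z|}\sum_{x\in Z}\|R(\delta_x\otimes e_h)\|^2 .
\end{equation}

\section{Coarse equivalences induce stable isomorphisms}\label{sec:easy}

\begin{prop}\label{prop:easy}
In Theorem \ref{thm:main}, condition $(1)$ implies condition $(2)$.
\end{prop}

\begin{proof}
Let $f:X\to Y$ be a coarse equivalence. As in \cite[Theorem 4]{BNW07}, there are $C\in\NN$ and a bijection $X\times\NN\to Y\times\NN$, $(x,h)\mapsto(y,h')$, such that
\[
d(f(x),y)\leq C,\qquad h'\leq Ch,\qquad h\leq Ch'.
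\]
Indeed, $f$ restricts to a bijection between two nets. One retracts each space onto its net with bounded displacement, and interleaves the copies of $\NN$ lying over each fibre of the retraction.

Conjugation by the associated unitary $U$ maps $C^*_u(X)\otimes\K$ onto $C^*_u(Y)\otimes\K$ and merely permutes scalar matrix entries. The ideal $I_G(X)\otimes\K$ consists of the elements whose scalar entries vanish at infinity, so it is mapped onto $I_G(Y)\otimes\K$.

The blocks are connected and move apart. Hence $f(X_n)\subseteq Y_{\sigma(n)}$ for large $n$, where $\sigma$ is a bijection between cofinite subsets of $\NN$, and the sizes of $X_n$ and $Y_{\sigma(n)}$ are comparable. Therefore there is a $C$-local operator $S$ of propagation zero with $U\one_{X_n}=S\one_{Y_{\sigma(n)}}$ for large $n$. So $U(P_X\otimes q_1)U^*-S(P_Y\otimes q_1)S^*$ has finite rank, and $U(\langle P_X\rangle\otimes\K)U^*\subseteq\langle P_Y\rangle\otimes\K$. The reverse inclusion follows by symmetry.
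\end{proof}

\section{Rigidity for arbitrary ideals}\label{sec:all}

In this section we prove Theorem \ref{thm:all}. Let $U$ be a unitary with $U(I\otimes\K)U^*=J\otimes\K$. Fix $L\in\L(I)$, and put
\[
\eta_x:=U(\delta_x\otimes e_1),\qquad Q:=U(\chi_L\otimes q_1)U^*=\sum_{x\in L}\eta_x\eta_x^*\in J\otimes\K .
\]

\begin{lem}\label{lem:atoms}
We have $\inf_{x\in L}\sup_{y\in Y}\|\eta_x(y)\|>0$.
\end{lem}

\begin{proof}
Otherwise we can choose inductively $x_n\in L$ and disjoint finite sets $F_n\subseteq Y$ such that the measure $\mu_n:=\mu_{\eta_{x_n}}$ has atoms of size at most $n^{-3}$, and $\mu_n(F_n)\to1$. Partition $F_n$ into sets $F_{n,1},\ldots,F_{n,n}$ with $\sum_j|\mu_n(F_{n,j})-1/n|\to0$. For $\theta\in[0,1)$, let $f_\theta\in\ell^\infty(Y)$ equal $\exp(2\pi\sqrt{-1}\,j\theta)$ on $F_{n,j}$ and zero elsewhere. Summing a geometric series gives
\[
\lim_{n\to\infty}\langle f_\theta\eta_{x_n},f_{\theta'}\eta_{x_n}\rangle=
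\begin{cases}1,&\theta=\theta',\\ 0,&\theta\neq\theta'.\end{cases}
\]
The operator $b_\theta:=U^*f_\theta QU$ lies in $I\otimes\K$ and maps $\delta_{x_n}\otimes e_1$ to $U^*f_\theta\eta_{x_n}$. There are uncountably many $\theta$, so there is $r$ such that infinitely many $b_\theta$ are $(1/2,r)$-local. For these $\theta$, the vector $U^*f_\theta\eta_{x_n}$ is within $1/2$ of the subspace $\ell^2(B(x_n,r))\otimes q_r\H$. The dimension of this subspace is at most a constant $N$.

Take $2N$ such values of $\theta$ and let $n\to\infty$. The vectors become orthonormal, so the squared norms of their projections to the subspace sum to at most $N+o(1)$. But each squared norm is at least $3/4-o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The ideal $U^*(J^\circ\otimes\K)U$ of $I\otimes\K$ equals $I_1\otimes\K$ for an ideal $I_1$ of $C^*_u(X)$. We claim that $\chi_L\in I_1$.

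By Lemma \ref{lem:atoms}, there are $c>0$ and points $y(x)\in Y$ with $\|\eta_x(y(x))\|\geq2c$ for all $x\in L$. Choose $r$ with $\|(1-q_r)Q\|\leq c$. Since $Q\eta_x=\eta_x$, we get $\|q_r\eta_x(y(x))\|\geq c$. The operator $(\mathrm{id}\otimes\mathrm{Tr})(q_rQq_r)\in J$ therefore has diagonal entries at least $c^2$ on $L':=\{y(x) ~|~ x\in L\}$. By Proposition \ref{prop:CW}, $\chi_{L'}\in J^\circ$.

Hence $b:=U^*(\chi_{L'}\otimes q_r)U\in I_1\otimes\K$, and
\[
\langle b(\delta_x\otimes e_1),\delta_x\otimes e_1\rangle=\|(\chi_{L'}\otimes q_r)\eta_x\|^2\geq c^2\qquad\text{for all }x\in L.
\]
Applying Proposition \ref{prop:CW} to the corner $q_1bq_1$, viewed as an element of $I_1$, proves the claim.

As $L\in\L(I)$ was arbitrary, $U(I^\circ\otimes\K)U^*\subseteq J^\circ\otimes\K$. Equality follows by symmetry. The last assertion now follows from Proposition \ref{prop:CW} and Theorem \ref{thm:JZ}.
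\end{proof}

\section{Concentration and splitting in graphs of large girth}\label{sec:girth}

This section involves no operator algebras. We use the following notion, which is a single-scale version of the measured asymptotic expanders of \cite{LSZ23}.

\begin{defn}
Let $r\geq 1$. A measure of total mass at most one on a discrete metric space is \emph{$r$-expanding} if any two sets of measure at least $1/20$ contain points at distance at most $r$ from each other.
\end{defn}

We shall use an elementary observation:
\begin{itemize}
\item[$(*)$] finitely many numbers in $[0,2\alpha]$ with sum at least $3\alpha$ can be divided into two groups, each with sum at least $\alpha$.
\end{itemize}
If one of the numbers is at least $\alpha$, take it as the first group. Otherwise, add numbers to the first group until its sum reaches $\alpha$.

\begin{lem}\label{lem:tree}
Let $\nu$ be an $r$-expanding measure on a connected graph of girth greater than $4\rho$, where $\rho\in\NN$. If some ball of radius $\rho$ has measure at least $1/4$, then some ball of radius $r$ has measure at least $1/16$.
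\end{lem}

\begin{proof}
The given ball $T$ is an isometrically embedded tree. Put $\alpha=\nu(T)/4\geq 1/16$. Choose a median $p\in T$, so that each component of $T\setminus\{p\}$ has measure at most $2\alpha$. Suppose that $\nu(B(p,r))<\alpha$. Apply $(*)$ to these components with $B(p,r)$ removed. We obtain two sets of measure at least $\alpha$ at distance greater than $2r$, which is impossible.
\end{proof}

The next lemma is the standard region-growing argument, as in \cite{LR99}.

\begin{lem}\label{lem:grow}
Let $\mu$ be an $r$-expanding probability measure, and let $E$ be a finite set with $\mu(E)\geq0.99$. Then some ball of radius $r\log_{1.1}(100|E|)$ has measure at least $1/2$.
\end{lem}

\begin{proof}
Let $E'$ be the set of points in $E$ of mass at least $1/(100|E|)$, so that $\mu(E')\geq0.98$. Pick $y\in E'$, and let $h\geq0$ be the least integer with
\[
\mu\big(E'\cap B(y,(h+1)r)\big)\leq1.1\,\mu\big(E'\cap B(y,hr)\big).
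\]
Then $h\leq\log_{1.1}(100|E|)$. Call $E'\cap B(y,hr)$ a cluster, remove $B(y,(h+1)r)$ from $E'$, and repeat until nothing remains. The clusters are at mutual distance greater than $r$, and their total mass is at least $0.98/1.1>3/4$. If each had mass less than $1/2$, then $(*)$ with $\alpha=1/4$ would contradict the expansion of $\mu$.
\end{proof}

Recall that non-negative random variables $L_n$ are \emph{tight} if $\limsup_n\PP(L_n>r)\to0$ as $r\to\infty$. The next result says that a map from a product of two expanders into a graph of large girth, if it is Lipschitz in probability, collapses one of the two directions.

\begin{prop}\label{prop:split}
Let $(A_n)$ and $(C_n)$ be expanders, and let $(B_n)$ be finite connected graphs of bounded degree with girth tending to infinity. Let $\psi=\psi_n:A_n\times C_n\to B_n$ be random maps. Suppose that $d(\psi(x),\psi(x'))$ is tight, where $xx'$ is a uniform edge independent of $\psi$. Then there are $c,\rho>0$ such that for every large $n$,
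\[
\PP\big(d(\psi(a,z),\psi(a',z))\leq\rho\big)\geq c\quad\text{or}\quad
\PP\big(d(\psi(a,z),\psi(a,z'))\leq\rho\big)\geq c .
\]
Here $a,a'\in A_n$ and $z,z'\in C_n$ are uniform, and $a,a',z,z',\psi$ are independent.
\end{prop}

\begin{proof}
Suppose not. After passing to a subsequence, both probabilities tend to zero for every $\rho$. Let $\lambda<1$ bound the second eigenvalues of both expanders, and put $\delta=(1-\lambda)/20$. Let $a_\ell$ be obtained from $a$ by $\ell$ lazy steps, and let $z_1$ be obtained from $z$ by one lazy step, independently.

By tightness there is $s\geq1$ such that $\PP(d(\psi(a,z),\psi(a,z_1))>s)\leq\delta$ for large $n$. The same bound holds with $a_\ell$ in place of $a$, for every $\ell$, since $a_\ell$ is uniform. Put $r=s/\delta$, and let $N$ bound the sizes of the $r$-balls in the graphs $B_n$. Consider
\[
L(z):=d(\psi(a,z),\psi(a_\ell,z)).
\]

We first show that $L(z)$ is large when $\ell$ is large. Fix $\psi$ and $z$. For $p\in B_n$, let $\alpha_p$ and $\beta_p$ be the densities in $A_n$ of the preimages of $\{p\}$ and $B(p,r)$ under $\psi(\cdot,z)$. Then $\sum\alpha_p=1$ and $\sum\beta_p\leq N$. By the spectral gap, the conditional probability that $L(z)\leq r$ is at most
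\[
\sum_p\big(\alpha_p\beta_p+\lambda^\ell\sqrt{\alpha_p\beta_p}\,\big)\leq\sum_p\alpha_p\beta_p+\lambda^\ell\sqrt N .
\]
The expectation of $\sum\alpha_p\beta_p$ is the first probability in the statement, with $\rho=r$, so it tends to zero. We can therefore fix $\ell$ such that $\PP(L(z)\leq r)\leq\delta$ for large $n$. With $\ell$ fixed, $L(z)$ is tight by the triangle inequality. Choose $R$ with $\PP(L(z)>R)\leq\delta$ for large $n$.

Fix a geodesic for each pair of vertices of $B_n$. Let $\gamma(z)$ be the vertex set of the geodesic from $\psi(a,z)$ to $\psi(a_\ell,z)$, and put
\[
\phi(z):=|\gamma(z)|^{-1/2}\chi_{\gamma(z)}\in\ell^2(B_n).
\]
Outside an event of probability $4\delta$, we have $r<L(z)\leq R$, and replacing $z$ by $z_1$ moves each endpoint by at most $s$. For large $n$, both geodesics then lie in a ball which is a tree. So each of $\gamma(z),\gamma(z_1)$ has at most $2s$ vertices outside the other, and
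\[
\|\phi(z)-\phi(z_1)\|^2\leq2-2\,\frac{|\gamma(z)|-2s}{|\gamma(z)|+2s}\leq\frac{8s}{r}=8\delta .
\]
This squared norm never exceeds $2$, so its expectation is at most $16\delta$.

Now apply \eqref{eq:poincare} on $C_n$, conditionally on $\psi,a,a_\ell$. We get $\EE\|\phi(z)-\phi(z')\|^2\leq4/5$. Hence $\gamma(z)$ and $\gamma(z')$ are disjoint with probability at most $2/5$. When they meet, $d(\psi(a,z),\psi(a,z'))\leq L(z)+L(z')$. It follows that
\[
\PP\big(d(\psi(a,z),\psi(a,z'))\leq2R\big)\geq3/5-2\delta\geq1/2
\]
for large $n$, a contradiction.
\end{proof}

\section{Rigidity for ghost ideals}\label{sec:ghost}

We now prove the following precise form of the hard implications in Theorem \ref{thm:main}.

\begin{thm}\label{thm:ghost}
Let $X$ and $Y$ be products of expanders of large girth, with blocks $X_n=A^1_n\times\cdots\times A^k_n$ and $Y_m=B^1_m\times\cdots\times B^l_m$. Let $I\supseteq I_G(X)$ and $J\supseteq I_G(Y)$ be ideals, and let $\Phi:I\otimes\K\to J\otimes\K$ be an isomorphism. Assume one of the following:
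\begin{itemize}
\item[(a)] $\Phi(\langle P_X\rangle\otimes\K)=\langle P_Y\rangle\otimes\K$;
\item[(b)] $X$ and $Y$ are lacunary.
\end{itemize}
Then $k=l$. Moreover, after ignoring finitely many blocks, renumbering the blocks of $Y$ and permuting the factors within each block, there are quasi-isometries $A^j_n\to B^j_n$ with constants independent of $n$. In particular, $X$ and $Y$ are coarsely equivalent.
\end{thm}

Throughout this section, $U$ is a unitary implementing $\Phi$. The situation is symmetric, so every statement about $U$ has a counterpart for $U^*$. Constants are independent of $n$. The threshold in ``for large $n$'' may depend on the numerical parameters, but never on the vectors, slices or sets involved.

\subsection{Uniform estimates}

\begin{lem}\label{lem:uniform}
Given $c,\varepsilon>0$ and $t\in\NN$, there is $r\in\NN$ such that the following holds for large $n$. Let $\xi,\xi'$ be $t$-flat vectors on adjacent slices $Z,Z'$ of $X_n$.
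\begin{enumerate}
\item If $E\subseteq Y$ and $\mu_{U\xi}(E)\geq c$, then $\|(1-\chi_{\Nd_r(E)}\otimes q_r)U\xi'\|\leq\varepsilon$.
\item If $W$ is a $t$-local contraction on $\ell^2(Y;\H)$, then $\|(1-\chi_{\Nd_r(Z)}\otimes q_r)U^*WU\xi\|\leq\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
An $r$-local operator $S$ satisfies $(1-\chi_{\Nd_r(E)}\otimes q_r)S\chi_E=0$ for every set $E$. So it suffices to prove the following: for every $\varepsilon>0$ there is $r$ such that, for large $n$, both $U\xi'\xi^*U^*$ and $U^*WU\xi\xi^*$ are $(\varepsilon,r)$-local.

Suppose not. Then there are $n_1<n_2<\cdots$ and choices $\xi_m,\xi'_m,W_m$ for the block $X_{n_m}$ such that one of these two operators is not $(\varepsilon,m)$-local. We may assume that all the slices have the same type $s$.

We can write $\xi'_m\xi_m^*=S'_m(Q_s\otimes q_1)S_m$, where $S_m,S'_m$ are $t$-local contractions supported on $X_{n_m}$. Since $Q_s\in I$, the strong sum $T:=\sum_m\xi'_m\xi_m^*$ belongs to $I\otimes\K$. So does $T_0:=\sum_m\xi_m\xi_m^*$, and the same holds along any subsequence.

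For finite $F\subseteq Y$, the operator $\chi_FUT$ is compact. As $\xi_m\to0$ weakly, $\chi_FU\xi'_m=\chi_FUT\xi_m\to0$ in norm. Similarly $\chi_FU\xi_m\to0$. After passing to a subsequence, we thus find disjoint finite sets $F_m\subseteq Y$ with
\[
\|(1-\chi_{F_m})U\xi_m\|+\|(1-\chi_{F_m})U\xi'_m\|<2^{-m}.
\]
Then $UTU^*-\sum_m\chi_{F_m}U\xi'_m\xi_m^*U^*\chi_{F_m}$ is compact, and hence
\begin{equation}\label{eq:u1}
\|\chi_{F_m}UTU^*\chi_{F_m}-U\xi'_m\xi_m^*U^*\|\to0 .
\end{equation}
By bounded geometry, $W:=\sum_mW_m\chi_{F_m}$ is bounded and $t$-local. So $S:=U^*WUT_0\in I\otimes\K$, and
\begin{equation}\label{eq:u2}
\|S\chi_{X_{n_m}}-U^*W_mU\xi_m\xi_m^*\|=\|(W-W_m)U\xi_m\|\to0 .
\end{equation}
For some $r$, both $UTU^*$ and $S$ are $(\varepsilon/2,r)$-local. This property survives multiplication by characteristic functions. Now \eqref{eq:u1} and \eqref{eq:u2} contradict our choices for large $m$.
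\end{proof}

By Lemma \ref{lem:uniform}(1) with $\xi'=\xi$, we can fix $r_0$ such that $\mu_{U\xi}$ is $r_0$-expanding for every flat vector $\xi$ on a slice of $X_n$, for large $n$. We take $r_0$ large enough to work for $U^*$ as well. If we restrict such a measure to a block $Y_m$ and push it forward to a factor $B^i_m$, the resulting \emph{marginal} is again $r_0$-expanding.

\begin{cor}\label{cor:size}
Given $c>0$, there is $C$ such that the following holds for large $n$. Let $\xi$ be a flat vector on a slice $Z$ of $X_n$.
\begin{enumerate}
\item If $\mu_{U\xi}(E)\geq c$, then $|Z|\leq C|E|$.
\item For each block $Y_m$ there is $i$ such that every $i$-tube of radius $r_0$ in $Y_m$ has $\mu_{U\xi}$-measure less than $1/16$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Lemma \ref{lem:uniform}(1), $U$ maps every flat vector on $Z$ to within $1/2$ of the subspace $V=\ell^2(\Nd_r(E))\otimes q_r\H$. Let $\Pi$ be the projection onto $V$. By \eqref{eq:signs},
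\[
\tfrac34|Z|\leq\sum_{x\in Z}\|\Pi U(\delta_x\otimes e_1)\|^2\leq\dim V=r|\Nd_r(E)| ,
\]
and bounded geometry gives the assertion.

(2) Suppose that for every $i$ some such tube has measure at least $1/16$. By (1), $m$ is large when $n$ is. By Lemma \ref{lem:uniform}(1), enlarging the radii by a constant gives tubes of measure at least $1-1/(2l)$. Their intersection has bounded cardinality and measure at least $1/2$. This contradicts (1), since $|Z|\to\infty$.
\end{proof}

\subsection{Matching the blocks}

Put $\omega_n:=U\one_{X_n}$.

\begin{lem}\label{lem:blocks}
There is a sequence $\sigma(n)\to\infty$ with $\mu_{\omega_n}(Y_{\sigma(n)})\to1$. Moreover, $|X_n|\leq C|Y_{\sigma(n)}|$ for a constant $C$.
\end{lem}

\begin{proof}
Fix a small $c>0$, and take $r$ from Lemma \ref{lem:uniform}(1) with $\varepsilon^2=c$. Only finitely many blocks of $Y$ are within distance $r$ of another block. By Corollary \ref{cor:size}(1), their total measure tends to zero. Any union $E$ of the remaining blocks satisfies $\Nd_r(E)=E$, so its measure is either less than $c$ or at least $1-c$. Adding these blocks one at a time, we find one of measure at least $1-2c$. As $c$ is arbitrary, this defines $\sigma(n)$. The other assertions follow from Corollary \ref{cor:size}(1).
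\end{proof}

Let $\tau(m)$ be the corresponding sequence for $U^*$. The next proposition is the only place where assumptions (a) and (b) are used.

\begin{prop}\label{prop:match}
We have $\tau(\sigma(n))=n$ and $\sigma(\tau(m))=m$ for large $n$ and $m$.
\end{prop}

\begin{proof}
By symmetry, it suffices to prove the first equality.

Assume (a), and put $\tilde P=U^*(P_Y\otimes q_1)U$. Then $P_X\otimes q_1$ is within $1/2$ of a finite sum $\sum_hS'_h\tilde PS_h$ with $S_h,S'_h\in I\otimes\K$. So there is $c>0$ such that for each $n$, some $h$ satisfies $\|\tilde PS_h\one_{X_n}\|\geq c$. The operator $US_hU^*$ is a norm limit of operators of finite propagation. Hence $US_h\one_{X_n}=US_hU^*\omega_n$ is asymptotically supported in $Y_{\sigma(n)}$, and
\[
|\langle S_h\one_{X_n},U^*\one_{Y_{\sigma(n)}}\rangle|=\|\tilde PS_h\one_{X_n}\|+o(1)\geq c-o(1).
\]
The two vectors on the left are asymptotically supported in $X_n$ and $X_{\tau(\sigma(n))}$, respectively. So these blocks coincide for large $n$.

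Assume (b). We first show that $\mu_{\omega_n}$ is almost carried by $O(|X_n|)$ points. Put $\varepsilon=1/20$. By Lemma \ref{lem:uniform}(1) with $E=Y$, there is $t$ such that $\|(1-q_t)\omega_n\|\leq\varepsilon$ for large $n$. By Lemma \ref{lem:uniform}(2), there is $r$ such that, for large $n$ and every $f:Y\to\{\pm1\}$, the vector $(f\otimes q_t)\omega_n$ is within $\varepsilon$ of $V:=U(\ell^2(X_n)\otimes q_r\H)$. Let $\Pi$ be the projection onto $V$.

Write $q_t\omega_n=\sum_y\alpha_yu_y$, where $u_y$ is a unit vector supported at $y$. Averaging over $f$ gives
\[
\sum_y|\alpha_y|^2\|(1-\Pi)u_y\|^2\leq\varepsilon^2.
\]
The $u_y$ are orthonormal, so $E:=\{y ~|~ \|\Pi u_y\|^2\geq1/2\}$ has at most $2r|X_n|$ points. Moreover, $\mu_{\omega_n}(E)\geq1-3\varepsilon^2\geq0.99$.

By Lemmas \ref{lem:grow} and \ref{lem:blocks}, some ball in $Y_{\sigma(n)}$ of radius $\rho_n=O(\log|X_n|)$ has measure at least $1/4$. If every factor of $Y_{\sigma(n)}$ had girth greater than $4\rho_n$, then Lemma \ref{lem:tree}, applied to each marginal, would contradict Corollary \ref{cor:size}(2). The girth condition in Definition \ref{defn:product} therefore gives $\log|Y_{\sigma(n)}|=O(\log|X_n|)$.

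Together with Lemma \ref{lem:blocks}, this shows that $\log|X_n|$ and $\log|Y_{\sigma(n)}|$ are comparable. By the same argument for $U^*$, so are $\log|X_n|$ and $\log|X_{\tau(\sigma(n))}|$. Since $\log|X_{n+1}|/\log|X_n|\to\infty$, we conclude that $\tau(\sigma(n))=n$ for large $n$.
\end{proof}

From now on, we ignore finitely many blocks and renumber the others so that $\sigma(n)=\tau(n)=n$. By Lemma \ref{lem:blocks}, the sizes $|X_n|$ and $|Y_n|$ are comparable.

\subsection{From isomorphisms to random maps}

For $x\in X_n$, put $\eta_x:=U(\delta_x\otimes e_1)$ and $\mu_x:=\mu_{\eta_x}$. Apply Lemma \ref{lem:uniform}(1) with $E=Y_n$, and then \eqref{eq:signs}. We see that for every $\varepsilon>0$ there is $t$ such that
\begin{equation}\label{eq:trunc}
\frac1{|X_n|}\sum_{x\in X_n}\|(1-\chi_{Y_n}\otimes q_t)\eta_x\|^2\leq\varepsilon\qquad\text{for large }n.
\end{equation}

Define a random map $\Theta=\Theta_n:X_n\to Y_n$ as follows. Sample $\Theta(x)$ from $\mu_x$, independently for each $x$. If a sample falls outside $Y_n$, replace it by a fixed point of $Y_n$. By \eqref{eq:trunc}, the expected proportion of replaced samples tends to zero.

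\begin{prop}\label{prop:lusin}
For each $i$, the distance $d(\pi_i\Theta(x),\pi_i\Theta(x'))$ is tight, where $xx'$ is a uniform edge of $X_n$.
\end{prop}

\begin{proof}
The edges of $X_n$ are covered by a bounded number of matchings. So it suffices to treat the pairs $(x,ux)$, where $u$ is the involution of $X_n$ given by a matching and $x$ is uniform.

Fix $\varepsilon>0$, take $t$ as in \eqref{eq:trunc}, and let $\varepsilon'>0$. For $g:X_n\to\{\pm1\}$, regard $W=ug\otimes q_1$ as a $1$-local contraction on $\ell^2(X;\H)$. Then
\[
UWU^*\xi=\sum_{x\in X_n}g(x)\langle\xi,\eta_x\rangle\eta_{ux}.
\]
Apply Lemma \ref{lem:uniform}(2) to $U^*$. We obtain $r$ such that, for large $n$, every $t$-flat vector $\xi$ on an $i$-leaf $Z$ of $Y_n$ satisfies $\|(1-\chi_{\Nd_r(Z)})UWU^*\xi\|\leq\varepsilon'$. Average the square of this inequality over $g$, and then over the signs in $\xi$. For each $h\leq t$, this gives
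\[
\sum_{x\in X_n}\sum_{y\in Z}|\langle\eta_x(y),e_h\rangle|^2\,\mu_{ux}\big(Y\setminus\Nd_r(Z)\big)\leq\varepsilon'^2|Z| .
\]
Write $Z_y$ for the $i$-leaf through $y$. Summing over $h\leq t$ and over all $i$-leaves, we get
\[
\sum_{x\in X_n}\sum_{y\in Y_n}\|q_t\eta_x(y)\|^2\,\mu_{ux}\big(Y\setminus\Nd_r(Z_y)\big)\leq t\varepsilon'^2|Y_n| .
\]
If $ux\neq x$, then $\Theta(x)$ and $\Theta(ux)$ are independent. Combining the last inequality with \eqref{eq:trunc} therefore gives
\[
\PP\big(d(\pi_i\Theta(x),\pi_i\Theta(ux))>r\big)\leq\varepsilon+t\varepsilon'^2|Y_n|/|X_n| .
\]
The ratio $|Y_n|/|X_n|$ is bounded, so the right side is at most $2\varepsilon$ when $\varepsilon'$ is small enough.
\end{proof}

\subsection{From random maps to coarse equivalences}

The map $\Theta$ only describes typical points. The following notion concerns all slices at once.

\begin{defn}
The slices of type $s$ in $X_n$ are \emph{$i$-narrow} if, for every flat vector $\xi$ on every such slice, some $i$-tube of radius $r_0$ in $Y_n$ has $\mu_{U\xi}$-measure at least $1/16$.
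\end{defn}

\begin{lem}\label{lem:propagate}
Fix $c>0$ and $\rho,t\in\NN$. For large $n$, the slices of type $s$ in $X_n$ are $i$-narrow as soon as one slice $Z$ of this type and one $i$-tube $E\subseteq Y_n$ of radius $\rho$ satisfy either of the following:
\begin{enumerate}
\item $\mu_{U\xi}(E)\geq c$ for some $t$-flat vector $\xi$ on $Z$;
\item $|Z|^{-1}\sum_{x\in Z}\mu_x(E)\geq c$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:signs}, condition (2) implies condition (1), so assume (1). Let $\xi'$ be a flat vector on a slice adjacent to $Z$. By Lemma \ref{lem:uniform}(1), $\mu_{U\xi'}$ gives mass at least $1/4$ to an $i$-tube of radius $\rho+r$, where $r$ depends only on $c$ and $t$. For large $n$, the girth of $B^i_n$ exceeds $4(\rho+r)$. Lemma \ref{lem:tree}, applied to the marginal, then gives an $i$-tube of radius $r_0$ and mass at least $1/16$.

So (1) holds for every such $\xi'$, with the parameters $(c,\rho,t)=(1/16,r_0,1)$. We may now repeat the step indefinitely with these fixed parameters. Any two slices of type $s$ in $X_n$ are joined by a chain of adjacent slices, which finishes the proof.
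\end{proof}

\begin{prop}\label{prop:perm}
We have $k=l$. For each large $n$, there is a permutation $j\mapsto i(j)$ such that the $j$-leaves of $X_n$ are $i(j)$-narrow for all $j$.
\end{prop}

\begin{proof}
Fix $j$ and $i$, and write $X_n$ as the product of $A^j_n$ with the remaining factors. By Proposition \ref{prop:lusin}, Proposition \ref{prop:split} applies to $\pi_i\Theta$. So for each large $n$, the following holds either for the $j$-lines or for the $j$-leaves. If $x,x'$ are independent uniform points of a uniform slice of that type, then $d(\pi_i\Theta(x),\pi_i\Theta(x'))\leq\rho$ with probability at least $c$.

With probability tending to one, $x\neq x'$ and neither sample is replaced. Conditioning on the slice and on $\Theta(x)$, we find a slice and a tube satisfying Lemma \ref{lem:propagate}(2) with constant $c/2$. Thus, for all $j$ and $i$, either the $j$-lines or the $j$-leaves of $X_n$ are $i$-narrow.

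By Corollary \ref{cor:size}(2), for each $j$ there is $i(j)$ such that the $j$-lines are not $i(j)$-narrow. Then the $j$-leaves are $i(j)$-narrow.

Suppose that $i(j)=i(j')=i$ with $j\neq j'$, and let $Z$ be a $j$-leaf. By Lemma \ref{lem:uniform}(1), a single $i$-tube $E$ of bounded radius satisfies $\mu_{U\xi}(E)\geq1/2$ for all flat vectors $\xi$ on $Z$. By \eqref{eq:signs}, the average of $\mu_x(E)$ over $Z$ is at least $1/2$. Since $Z$ is a disjoint union of $j'$-lines, the same holds on one of these lines. By Lemma \ref{lem:propagate}, the $j'$-lines are $i$-narrow, contrary to the choice of $i(j')$.

So $j\mapsto i(j)$ is injective and $k\leq l$. By symmetry, $k=l$.
\end{proof}

Permute the factors of each $Y_n$ so that $i(j)=j$. For $a\in A^j_n$ and $b\in B^j_n$, write $Z_a\subseteq X_n$ and $Z'_b\subseteq Y_n$ for the corresponding $j$-leaves. Define $f_j:A^j_n\to B^j_n$ by letting $f_j(a)$ be the centre of a $j$-tube of radius $r_0$ to which $U\one_{Z_a}$ gives mass at least $1/16$.

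\begin{lem}\label{lem:lip}
The maps $f_j$ are uniformly Lipschitz, and the sizes $|Z_a|$ and $|Z'_b|$ are uniformly comparable.
\end{lem}

\begin{proof}
Let $a,a'$ be neighbours. By Lemma \ref{lem:uniform}(1), $U\one_{Z_{a'}}$ gives mass greater than $15/16$ to a tube of bounded radius about $f_j(a)$. This tube must meet the tube of radius $r_0$ about $f_j(a')$. Hence $d(f_j(a),f_j(a'))$ is bounded.

Corollary \ref{cor:size}(1) gives $|X_n|/|A^j_n|\leq C|Y_n|/|B^j_n|$. As $|X_n|$ and $|Y_n|$ are comparable, $|B^j_n|\leq C'|A^j_n|$ for every $j$. The products over $j$ of the two sides are comparable, so $|A^j_n|$ and $|B^j_n|$ are comparable for each $j$. The same then holds for the sizes of the leaves.
\end{proof}

It remains to find coarse inverses. For this we must exclude the possibility that $U\one_{Z_a}$ is supported on a very small part of its tube.

\begin{lem}\label{lem:back}
There are $c>0$ and $r\in\NN$ with the following property for large $n$. For every $a\in A^j_n$, there are $b\in B(f_j(a),r)$ and an $r$-flat vector $\xi$ on $Z'_b$ such that $\mu_{U^*\xi}(Z_a)\geq c^2$.
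\end{lem}

\begin{proof}
Put $\zeta=U\one_{Z_a}$. Let $C$ be the constant in Corollary \ref{cor:size}(1) for mass $1/2$. The set
\[
E:=\{y\in Y ~|~ \|\zeta(y)\|^2>C/|Z_a|\}
\]
has fewer than $|Z_a|/C$ points, so $\mu_\zeta(E)<1/2$. By Lemma \ref{lem:uniform}(1), there is $r$ such that the $j$-tube $F$ of radius $r$ about $f_j(a)$ satisfies $\|(1-\chi_F\otimes q_r)\zeta\|^2\leq1/4$. Therefore
\[
\sum_{y\in F\setminus E}\ \sum_{h\leq r}|\langle\zeta(y),e_h\rangle|^2\geq\frac14 .
\]
Each coefficient in this sum has modulus at most $(C/|Z_a|)^{1/2}$. So the sum of the moduli is at least $\frac14(|Z_a|/C)^{1/2}$.

The tube $F$ is a union of boundedly many leaves, whose sizes are comparable to $|Z_a|$ by Lemma \ref{lem:lip}. Hence there are a constant $c>0$, a leaf $Z'_b\subseteq F$ and $h\leq r$ with
\[
\sum_{y\in Z'_b}|\langle\zeta(y),e_h\rangle|\geq c\,|Z'_b|^{1/2}.
\]
Choosing phases, we obtain an $r$-flat vector $\xi$ on $Z'_b$ with $|\langle\zeta,\xi\rangle|\geq c$. Thus $|\langle\one_{Z_a},U^*\xi\rangle|\geq c$, as required.
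\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ghost}]
By Lemma \ref{lem:back} and Lemma \ref{lem:propagate} for $U^*$, the $j$-leaves of $Y_n$ are $j$-narrow with respect to $U^*$. As above, they define uniformly Lipschitz maps $g_j:B^j_n\to A^j_n$.

Let $a\in A^j_n$, and take $b$ from Lemma \ref{lem:back}. By Lemma \ref{lem:uniform}(1) for $U^*$, the vector $U^*\one_{Z'_b}$ gives mass greater than $15/16$ to a $j$-tube of bounded radius about $a$. It also gives mass at least $1/16$ to the tube of radius $r_0$ about $g_j(b)$. So $d(g_j(b),a)$ is bounded. Since $d(b,f_j(a))\leq r$, the distance $d(g_jf_j(a),a)$ is bounded as well.

The proof of Lemma \ref{lem:back} used only the narrowness of the leaves and the comparability of their sizes. It therefore applies to $U^*$ and $g_j$, and shows in the same way that $f_jg_j$ is uniformly close to the identity. Hence the $f_j$ are quasi-isometries with uniform constants. Their products $X_n\to Y_n$, extended arbitrarily over the finitely many ignored blocks, give a coarse equivalence $X\to Y$.
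\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:easy} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ is trivial. Case (a) of Theorem \ref{thm:ghost} gives $(2)\Rightarrow(1)$. Case (b) gives $(4)\Rightarrow(1)$ for lacunary spaces.
\end{proof}

\section{Discussions and open questions}\label{sec:disc}

We first show that the ghost ideal separates spaces with the same vertex sets and the same Kazhdan projection.

\begin{ex}
Take one sequence of primes as in Example \ref{ex:SL2}, and put $G_n=SL_2(\mathbb F_{p_n})$. Let $A_n$ and $B_n$ be the Cayley graphs of $G_n$ coming from free subgroups of rank $2$ and $3$. Uniform quasi-isometries between graphs of large girth are eventually homotopy equivalences, because maps at bounded distance are homotopic along the unique short geodesics (compare \cite{DK20}). The fundamental groups of $A_n$ and $B_m$ have ranks $|G_n|+1$ and $2|G_m|+1$, which differ for all large $n$ and $m$. By Theorem \ref{thm:ghost}, the ghost ideals of $\bigsqcup_nA_n\times A_n$ and $\bigsqcup_nB_n\times B_n$ are not stably isomorphic.
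\end{ex}

\begin{rem}\label{rem:Q1}
Let $\L_X$ and $\L_Y$ be the ideals of finite sets in two infinite spaces. Then any bijection $X\to Y$ identifies $\I(\L_X)$ with $\I(\L_Y)$. If $X$ is an expander and $Y=\ZZ$, then $\tilde I(\L_X)=I_G(X)$ is not simple, while $\tilde I(\L_Y)=\K(\ell^2(\ZZ))$ is. So Question \ref{ques}(1) has a negative answer. Theorem \ref{thm:main} shows how much information $\I(\L_X)$ can miss.
\end{rem}

\begin{rem}
Stable isomorphism cannot be weakened to Morita equivalence in Theorem \ref{thm:all}. For an expander $X$, the ideal $\langle P_X\rangle$ is Morita equivalent to its full corner
\[
P_XC^*_u(X)P_X\cong\ell^\infty(\NN)+\K(\ell^2(\NN))\cong C^*_u(\{n^2 ~|~ n\in\NN\}).
\]
The coarse structure associated with the last algebra contains an infinite diagonal, whereas $\I(\langle P_X\rangle)$ contains only finite sets.
\end{rem}

Theorem \ref{thm:main} cannot hold for all spaces, since the ghost ideal of a space with Property A is just the compact operators. Our proof uses the product structure and the girth in an essential way, and it leaves the following open.

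\begin{question}
Can lacunarity be removed from the implication $(3)\Rightarrow(1)$ in Theorem \ref{thm:main}? For lacunary spaces, does Morita equivalence of the ghost ideals suffice?
\end{question}

\begin{question}
Does the ghost ideal determine a congruence box space of $SL_3(\ZZ)$ among such box spaces? Is there a natural class of non-exact groups which are determined up to quasi-isometry by their ghost ideals?
\end{question}

\end{document}
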